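\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\conv{\mathsf{conv}\,}
\newcommand\bip{\mathsf{bip}\,}
\newcommand\prism{\mathsf{prism}\,}
\newcommand\dual{\triangle}
\newcommand\cA{\textbf{A}}
\newcommand\cB{\textbf{B}}
\newcommand\cC{\textbf{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Kalai's conjectures on centrally symmetric polytopes:\\
an elementary proof in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Sanyal, Werner and Ziegler proved that the $f$-vector of a centrally symmetric
polytope of dimension $d\le4$ dominates that of a Hanner polytope, which settles
Kalai's conjectures \cA\ (the $3^d$-conjecture) and \cB\ in these dimensions.
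Their proof uses the rigidity of frameworks and Stanley's lower bound theorem. We
replace it by a short count of edges, which also shows that only Hanner polytopes
attain the bound $3^d$ for $d\le 4$. We also shorten their disproofs of
conjecture \cC\ for $d\ge4$ and of conjecture \cB\ for $d\ge5$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P\subset\R^d$ be a $d$-polytope that is \emph{centrally symmetric}
(\emph{cs}), meaning that $P=-P$. We write $f_i(P)$ for the number of its
$i$-faces, $f(P)=(f_0,\dots,f_{d-1})$ for its $f$-vector, and
\[
   s(P)\ =\ f_0(P)+\dots+f_{d-1}(P)+1
\]
for the number of its non-empty faces. The origin is an interior point, so no
proper face contains two antipodal points, and the numbers $f_0,\dots,f_{d-1}$ are
even. Moreover $f_0\ge 2d$, with equality only for linear images of the
crosspolytope $C_d^\dual$, the polar of the cube $C_d=[-1,1]^d$. Dually
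$f_{d-1}\ge2d$, with equality only for linear images of $C_d$. From now on we
identify linearly isomorphic polytopes.

The candidates for cs polytopes with fewest faces are the \emph{Hanner polytopes}
\cite{han56}, which are built from cs segments by taking products and direct sums.
Polarity exchanges the two operations and preserves $s$, and $s$ is multiplicative
on products. Hence the class is closed under polarity, and $s(H)=3^d$ for every
Hanner $d$-polytope $H$. Kalai \cite{kal89} proposed the following statements about
an arbitrary cs $d$-polytope $P$.

\medskip\noindent
\textbf{Conjecture A.} $s(P)\ge 3^d$.

\medskip\noindent
\textbf{Conjecture B.} Some Hanner $d$-polytope $H$ satisfies $f(P)\ge f(H)$
componentwise.

\medskip
For $S\subseteq\{0,\dots,d-1\}$, the \emph{flag number} $f_S$ counts the chains of
faces whose set of dimensions is $S$. Call a linear combination $\alpha$ of flag
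numbers \emph{non-negative} if $\alpha(Q)\ge0$ for all $d$-polytopes $Q$, symmetric
or not.

\medskip\noindent
\textbf{Conjecture C.} Some Hanner $d$-polytope $H$ satisfies
$\alpha(P)\ge\alpha(H)$ for all non-negative $\alpha$.

\medskip
Each $f_i$ is non-negative, so \cC\ implies \cB, and summation shows that \cB\
implies \cA. For simplicial polytopes, \cB\ follows from a theorem of Stanley
\cite{stan87}, proved with toric varieties, that extends work of B\'ar\'any and
Lov\'asz \cite{bar82}. Conjecture \cA\ also holds for unconditional polytopes, by
Chambers and Portnoy \cite{cp26} and by Sanyal and Winter \cite{sw23}. See Novik
\cite{nov17} for a survey of the area, and Winter \cite{win26} for recent progress
on the related problem of counting complete flags. For general cs polytopes, Sanyal,
Werner and Ziegler \cite{swz09} established the following three results.

\begin{thm}\label{thm:main}
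  Every cs polytope of dimension $d\le4$ satisfies conjectures \cA\ and \cB.
\end{thm}

\begin{thm}\label{thm:C}
  Some cs $4$-polytope violates conjecture \cC.
\end{thm}

\begin{thm}\label{thm:B}
  In each dimension $d\ge5$, some cs polytope violates conjectures \cB\ and \cC.
\end{thm}

The main one is Theorem~\ref{thm:main}, and the proof in \cite{swz09} is the only
earlier one that we know of. It treats simple and simplicial polytopes by Stanley's
theorem. For the others it bounds the toric $g_2$ from below, using either
Whiteley's rigidity theorem \cite{whi84} and symmetric stresses, or a result of
A'Campo-Neuen \cite{aca06} that rests on intersection cohomology. This bound is
combined with a flag-vector inequality of Bayer \cite{bay87}. The cases
$f_0+f_3=24$ and $f_0+f_3<24$ then need separate discussions of the possible facets.

We give a proof that needs none of these tools. It uses only basic facts about faces
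and polarity, as in \cite[Lectures~2 and~3]{zie95}; not even Euler's equation
occurs. The point is that vertex degrees alone provide enough edges, unless the
polytope has at most ten vertices or a vertex of degree four. In the first case we
write the edges down, and in the second we delete the vertex. The proof also
yields the equality case: \emph{for $d\le4$, a cs $d$-polytope with $s(P)=3^d$ is a
Hanner polytope.}

Section~\ref{sec:AB} contains this proof. Sections~\ref{sec:C} and~\ref{sec:B}
prove Theorems~\ref{thm:C} and~\ref{thm:B}. There we follow the approach of
\cite{swz09}, with examples chosen so that almost nothing has to be computed.

\section{Conjectures \cA\ and \cB\ up to dimension four}\label{sec:AB}

For $d=1$ there is nothing to prove, and a cs polygon is either a parallelogram or
has more vertices and edges than one. A cs $3$-polytope other than the octahedron
and the cube has $f_0\ge8$ and $f_2\ge8$. It also has $f_1\ge\frac32f_0\ge12$, so
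its $f$-vector dominates $f(C_3)=(8,12,6)$ and has a larger sum.

In dimension $4$ we compare with the bipyramid over the $3$-cube and with its polar,
the prism over the octahedron. These are Hanner polytopes, and
\begin{equation}\label{eqn:hanner}
   f(\bip C_3)=(10,28,30,12),\qquad f(\prism C_3^\dual)=(12,30,28,10).
\end{equation}
Everything will follow from one statement about edges.

\begin{prop}\label{prop:edges}
  Every cs $4$-polytope other than $C_4^\dual$ and $\bip C_3$ has at least $30$
  edges.
\end{prop}

Since $f_0=8$ only occurs for $C_4^\dual$, the proposition is the combination of
Lemmas~\ref{lem:ten} and~\ref{lem:twelve} below.

\subsection{Polytopes with ten vertices}

A cs $4$-polytope with ten vertices is determined by a single linear dependence.
Reading off faces from it is the simplest instance of the diagram technique of
McMullen and Shephard \cite{ms68}. We argue directly.

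\begin{lem}\label{lem:ten}
  Let $P$ be a cs $4$-polytope with ten vertices. Then either $f_1(P)\ge30$, or
  $P=\bip C_3$ and $f_1(P)=28$.
\end{lem}

\begin{proof}
  Let $\pm v_1,\dots,\pm v_5$ be the vertices. The $v_i$ span $\R^4$, so they
  satisfy a linear dependence that is unique up to scaling. After changing signs and
  renumbering, it reads
  \[
     a_1v_1+\dots+a_5v_5=0,\qquad a_1\ge\dots\ge a_5\ge0,\qquad a_1+\dots+a_5=1 .
  \]
  We have $a_1<\frac12$. Otherwise the coefficients in
  $v_1=\sum_{j\ge2}\frac{a_j}{a_1}(-v_j)$ would have sum at most $1$, and the vertex
  $v_1$ would lie in $\conv\{\pm v_2,\dots,\pm v_5\}$.

  A linear function on $\R^4$ with prescribed values $y_k$ at the $v_k$ exists if and
  only if $\sum_k a_ky_k=0$. Thus for $i\ne j$ and $\varepsilon=\pm1$ there is a
  linear function $\varphi$ with
  \[
     \varphi(v_i)=\varphi(\varepsilon v_j)=1,\qquad
     \varphi(v_k)=-\frac{a_i+\varepsilon a_j}{1-a_i-a_j}\quad\text{for }k\ne i,j.
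  \]
  It shows that $[v_i,\varepsilon v_j]$ is an edge whenever
  $|a_i+\varepsilon a_j|<1-a_i-a_j$.

  For $\varepsilon=-1$ this condition says $\max\{a_i,a_j\}<\frac12$, which is always
  true. This gives $20$ edges $[v_i,-v_j]$. For $\varepsilon=1$ it says
  $a_i+a_j<\frac12$. Call such a pair $ij$ \emph{light}. Each light pair gives two
  more edges $\pm[v_i,v_j]$, so five light pairs suffice.

  If $a_5>0$, then $2(a_2+a_4)\le a_1+a_2+a_3+a_4<1$, so $24$, $25$, $34$, $35$, $45$
  are light. If $a_5=0$, then $15$, $25$, $35$, $45$ are light, and so is $34$ unless
  $a_1=\dots=a_4=\frac14$. In that last case the dependence is $v_1+v_2+v_3+v_4=0$.
  This is also the dependence among four alternate vertices of $C_3$ and an apex of
  $\bip C_3$, so $P=\bip C_3$.
\end{proof}

\subsection{Polytopes with at least twelve vertices}

Here we compare $P$ with the convex hull of all but two antipodal vertices, in the
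manner of the beneath--beyond method \cite[Sect.~5.2]{grue03}.

\begin{lem}\label{lem:twelve}
  A cs $4$-polytope $P$ with $n\ge12$ vertices has at least $30$ edges.
\end{lem}

\begin{proof}
  All vertex degrees are at least $4$. If $n\ge16$, or if all degrees are at least
  $5$, then the degree sum is at least $60$ and we are done. So let $n\in\{12,14\}$,
  and let $v$ be a vertex with exactly four neighbors $u_1,\dots,u_4$.

  Let $P'$ be the convex hull of the vertices other than $\pm v$. It is cs, and it is
  $4$-dimensional, since otherwise $P$ would be a bipyramid over $P'$ and $v$ would
  have $n-2$ neighbors. We show that few edges are lost in passing from $P'$ to $P$.

  \smallskip
  (i) \emph{An edge of $P'$ that is not an edge of $P$ has the form $\pm[u_i,u_j]$.}
  Let $[x,y]$ be such an edge. Take a linear function $\varphi$ that equals $1$ at
  $x$ and $y$ and is smaller at all other vertices of $P'$. Then $|\varphi(v)|\ge1$,
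  and by symmetry we may assume $\varphi(v)\ge1$. If $\varphi(v)=1$, then $\varphi$
  defines a face of $P$ with exactly the vertices $v,x,y$, which is a triangle. If
  $\varphi(v)>1$, then $x$ and $y$ do not maximize $\varphi$ on $P$. So each of them
  has a neighbor with a larger value, and this can only be $v$. In both cases $x$ and
  $y$ are neighbors of $v$.

  \smallskip
  (ii) \emph{At most $n-10$ of the six segments $[u_i,u_j]$ are not edges of $P$.}
  The vertex figure at $v$ is a tetrahedron. Hence any two edges $[v,u_i]$, $[v,u_j]$
  lie in a $2$-face $F_{ij}$, and any three edges at $v$ lie in a facet. As no facet
  contains antipodal points, the ten vertices $\pm v,\pm u_1,\dots,\pm u_4$ are
  distinct, and $F_{ij}$ contains none of $-v,-u_1,\dots,-u_4$. Being a polygon,
  $F_{ij}$ contains no third neighbor of $v$ either. If $[u_i,u_j]$ is not an edge,
  then $F_{ij}$ is not a triangle, so it contains one of the remaining $n-10$
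  vertices. None of these lies in two of the $F_{ij}$, because two such faces meet
  only in $v$ or in an edge at $v$. This proves~(ii).

  \smallskip
  Since $P$ has eight edges at $\pm v$, statements (i) and (ii) give
  \[
      f_1(P)\ \ge\ f_1(P')+8-2(n-10).
  \]
  For $n=12$, Lemma~\ref{lem:ten} yields $f_1(P)\ge 28+4$, which completes that case.
  For $n=14$, the case $n=12$ now yields $f_1(P)\ge f_1(P')\ge30$.
\end{proof}

\subsection{From edges to $f$-vectors}

It remains to rule out $f_0=f_3=10$. The remark on disjoint $2$-faces that does this
is taken from \cite[Sect.~2.3]{swz09}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $P$ be a cs $4$-polytope that is not a Hanner polytope. Then its polar
  $P^\dual$ is not one either. So $f_0,f_3\ge10$, and Proposition~\ref{prop:edges},
  applied to $P$ and to $P^\dual$, gives $f_1,f_2\ge30$.

  Suppose that $f_0=f_3=10$. A facet $G$ contains no antipodal points, so it has at
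  most five vertices and cannot have two disjoint $2$-faces. Hence $G$ shares a
  $2$-face with at most one facet from each of the four antipodal pairs of facets
  other than $\pm G$. Every facet therefore has at most four $2$-faces, and
  $f_2\le 10\cdot4/2=20$, a contradiction.

  Thus $f(P)\ge(10,30,30,12)$ or $f(P)\ge(12,30,30,10)$. Comparison with
  \eqref{eqn:hanner} proves \cB. Summation gives $s(P)>81$, which proves \cA\ together
  with its equality case.
\end{proof}

\section{Conjecture \cC\ and the $24$-cell}\label{sec:C}

Up to a factor $2$, the functional below is the one from \cite[Sect.~3]{swz09},
where it is evaluated on a cube with two vertices cut off and on each of the four
Hanner $4$-polytopes. With the regular $24$-cell as the example, only its sign
matters.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
  For a $4$-polytope $Q$ let $\ell(Q)=\sum_F(f_0(F)-3)$, where $F$ runs over the
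  $2$-faces. Then $\ell(Q)\ge0$, with equality exactly if all $2$-faces are triangles.
  Hence
  \[
     \alpha(Q)\ :=\ \ell(Q)+\ell(Q^\dual)\ =\ f_{02}(Q)-3f_2(Q)+f_{13}(Q)-3f_1(Q)
  \]
  is non-negative. If $H$ is a Hanner $4$-polytope, then $H$ or $H^\dual$ is a
  product. That polytope has a quadrilateral face, namely the product of an edge of
  each factor, so $\alpha(H)>0$. On the other hand, the $24$-cell
  $P=\conv\{\pm e_i\pm e_j:1\le i<j\le4\}$ is cs and self-dual, and its facets are
  octahedra \cite{cox73}. Therefore $\alpha(P)=0$.
\end{proof}

\section{The hypersimplex $\Delta(3,6)$ and higher dimensions}\label{sec:B}

As in \cite[Sect.~4]{swz09}, the obstruction is that a Hanner polytope with few
facets has many vertices. Of the family of hypersimplices used there, we need only
the $5$-dimensional one.

\begin{lem}\label{lem:hanner}
  A Hanner $d$-polytope $H$ with at most $2d+2$ facets has at least
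  $\frac34\cdot2^d$ vertices.
\end{lem}

\begin{proof}
  Define the \emph{excess} of a cs $k$-polytope as $f_{k-1}-2k$. It is non-negative,
  and it is additive on products. The direct sum of two segments is also their
  product, so $H$ is a product of segments and of direct sums of dimension at least
  $3$. A direct sum of cs polytopes of dimensions $i$ and $k-i$ has at least
  $2i\cdot2(k-i)\ge4(k-1)$ facets, hence excess at least $2k-4$. As $H$ has excess at
  most $2$, all its factors are segments, except possibly for one factor of dimension
  $3$. That factor has at least $6=\frac34\cdot 2^3$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  Realize the hypersimplex $\Delta(3,6)$ as
  \[
      Q\ =\ \{x\in[-1,1]^6:\ x_1+\dots+x_6=0\},
  \]
  a cs $5$-polytope with at most $12$ facets. At a vertex, five of the coordinates
  are $\pm1$. The sixth is then an odd integer, so it is $\pm1$ too. Thus $Q$ has
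  $\binom63=20$ vertices. For $d\ge5$, the cs $d$-polytope $Q\times[-1,1]^{d-5}$ has at
  most $2d+2$ facets and exactly $\frac58\cdot2^d$ vertices. By
  Lemma~\ref{lem:hanner}, every Hanner $d$-polytope has more facets or more vertices.
  So \cB\ fails, and with it \cC.
\end{proof}

\end{document}
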